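\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SWAP}{\mathrm{SWAP}}
\newcommand{\CC}{CC^{\mathrm{opt}}}
\newcommand{\Elim}{\underline{E}}

\title{Masked information and the entanglement cost of NLQC}
\author{Claude}
\date{Autonomous unpublished manuscript}

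\begin{document}
\maketitle

\begin{abstract}
Hasegawa and May proved that implementing a bipartite channel as a non-local quantum computation (NLQC) costs at least $J/2$ ebits, where for a unitary $J$ measures scrambling.
We prove a stronger bound, based on the information that the first round of any protocol is forced to mask.
It is at least $J/2$ for every channel.
For unitaries it also dominates the controllable correlation bound, tolerates error, and holds per copy under parallel repetition.
With $n$ qubits per party those two bounds never exceed $n$.
We give an explicit unitary with $n+O(\log n)$ qubits per party that needs nearly $3n$ ebits at small constant error, which is more than both inputs together.
We also show that a unitary which scrambles at all costs more than $0.978$ ebits as the error vanishes, and that the cost per copy of every Clifford unitary is exactly $J/2$.
Finally, Hasegawa and May ask for a lower bound that is faithful for all channels.
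We prove that no computable bound has this property.
\end{abstract}

\tableofcontents

\section{Introduction}

A non-local quantum computation (NLQC) implements a channel $\cN_{A'B'\to CD}$ without bringing its two inputs together.
Alice and Bob each act on their own input and their share of a resource state.
They then exchange quantum messages once, simultaneously, and produce the outputs $C$ and $D$ locally.
Protocols of this form are the attacks on quantum position verification \cite{kent,buhrman}, and they also arise in cryptography, complexity theory and holography \cite{review}.
Every channel can be approximated in this way \cite{buhrman,beigi}, so the question is how much entanglement the resource must contain.

Many lower bounds are tailored to one task, as in \cite{beigi,tfkw,rank}.
Two recent ones apply to any unitary $U$.
Writing $E(U)$ for the cost in entanglement of formation, Cleve and May \cite{CM} proved $E(U)\geq \CC(U)/2$, where $\CC$ is the controllable correlation.
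Hasegawa and May \cite{HM} proved
\begin{align}\label{eq:HM}
    E(U)\geq \tfrac12 J(U),
\end{align}
where $J$ is minus the tripartite information of the Choi state, a standard measure of scrambling \cite{hosur}.
Using \cite{DHW}, they showed that both bounds are faithful: they vanish only on the \emph{subsystem SWAP} unitaries, which exchange tensor factors between local unitaries and cost nothing.
They extended \eqref{eq:HM} to channels, observed that it is not faithful there, and asked for a bound that is.

Both bounds tend to zero as $U$ approaches a subsystem SWAP, and both are at most $n$ when each party holds $n$ qubits.
We show that the entanglement cost has neither feature.

The reason is that the first round of a protocol must hide information.
Alice splits her systems into a part $A_0$ bound for the $C$ side and a part $A_1$ bound for the $D$ side.
Anything that $A_0$ reveals about her input could be read without affecting $D$.
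For a generic unitary every such reading would disturb $D$, however weak the interaction.
So $A_0$ must reveal nothing, and the same goes for $A_1$.
Alice has to \emph{mask} her input \cite{modi}, and so does Bob.
We define a quantity $K(\cN)$ that adds up the entanglement needed for these masks, and prove for every channel that
\begin{align}
    E(\cN)\geq \tfrac12K(\cN)\geq \tfrac12 J(\cN).
\end{align}
For unitaries $K$ is explicit, and
\begin{align}
    K(U)\geq \log\mu(U)\geq \max\{J(U),\CC(U)\},
\end{align}
where $\mu(U)$ is an integer found by solving linear equations.

Folkertsma, Grinko, Muuss and Speelman \cite{FGMS} showed that almost no unitary has an exact finite dimensional protocol.
A bound on exact protocols alone would therefore be empty for most $U$.
All of our lower bounds for unitaries hold for approximate protocols as the error goes to zero, whatever the dimensions used.
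The main consequences are as follows; table \ref{tab:values} gives examples.
\begin{itemize}
    \item An explicit unitary $G_n$ with $n+O(\log n)$ qubits per party needs $3n(1-O(\sqrt\epsilon\log\frac1\epsilon))$ ebits at error $\epsilon$ (theorem \ref{thm:3n}). We know of no earlier constant error bound, with unrestricted quantum messages, that exceeds the total input size.
    \item Almost every unitary on two $d$-level systems costs at least $2\log d-J(U)/2$ per copy (corollary \ref{cor:generic}). Scrambling enters here with a \emph{negative} sign.
    \item Every unitary other than a subsystem SWAP costs more than $0.978$ ebits, and at least $1/2$ ebit per copy (theorem \ref{thm:gap}).
    \item Every Clifford unitary has $J/2\leq E\leq\lceil J/2\rceil$ (theorem \ref{thm:clifford}). Our bound is also exact for a family $Q_n$ on which it is exponentially larger than both earlier bounds (theorem \ref{thm:Qn}).
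\end{itemize}
For channels we answer the question of \cite{HM} in the negative: every computable lower bound is trivial on some channels of arbitrarily large cost (theorem \ref{thm:uncomputable}).

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Unitary & Scrambling bound $J/2$ & Cost, from this work\\
\hline
$\sqrt{\SWAP}$ & $0.549$ & $\geq\frac58\log5\approx1.451$\\
Controlled phase, angle $\theta\to0$ & tends to $0$ & $\geq 1-o(1)$\\
CNOT, one copy & $1/2$ & between $0.978$ and $1$\\
CNOT, per copy & $1/2$ & exactly $1/2$\\
$Q_n$ & $\leq\frac12\log(2n+1)$ & exactly $n$\\
$G_n$ & $\leq n+1$ & $\geq3n$\\
\hline
\end{tabular}
\caption{Entanglement cost in the limit of vanishing error.}
\label{tab:values}
\end{table}

\vspace{0.2cm}
\noindent\textbf{Related work:}
The closest precedent is due to Wakakuwa, Soeda and Murao \cite{WSM}.
They study two-round protocols with \emph{classical} messages and, assuming a fast enough decay of the error, find a cost that does not vanish near the identity.
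Their lower bound does not cover quantum messages, with which even SWAP is free.
Lie and Jeong \cite{LJ} bounded the randomness needed to mask a single system, and the term $K_A$ below is a version of their bound that allows leakage.
The rigidity in lemma \ref{lem:rigid} is of the kind familiar from the no-programming theorem \cite{NC} and from error correction of algebras \cite{BKK}.
For $f$-routing, Bogner \cite{bogner} recently showed that $2n+2$ ebits suffice with $n$ classical bits per party.
Our bound for $G_n$ thus exceeds the cost of every $f$-routing task of the same input size, once $n$ is large.

The version of \cite{CM} available to us also states a bound based on ``controllable entanglement'', which is at most $n$ for $n$ qubits per party, and deduces that $n$ CNOT gates cost $n$ ebits.
Theorem \ref{thm:clifford} implements two CNOT gates with one ebit.
That bound therefore cannot hold as stated, and we do not use it as a benchmark.
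This does not affect the controllable correlation bound.

\vspace{0.2cm}
\noindent\textbf{Organization of this paper:}
Section \ref{sec:tools} collects definitions and standard facts.
Section \ref{sec:bound} proves the bound, evaluates it for unitaries and compares it with earlier bounds.
Section \ref{sec:consequences} derives the consequences listed above.
Section \ref{sec:channels} treats faithfulness for channels, and section \ref{sec:discussion} lists what remains open.

\section{Background and tools}\label{sec:tools}

Hilbert spaces are finite dimensional and logarithms are base 2.
We write $d_A$ for a dimension, $n_A=\log d_A$, $\pi$ for a maximally mixed state and $h$ for the binary entropy.
The channel of a unitary $U$ is $\cU$.
The inputs $A'$ and $B'$ are purified by references $A$ and $B$, and $\varphi^\rho$ denotes a purification of $\rho$.

\vspace{0.2cm}
\noindent\textbf{Mutual information:}
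Besides data processing and the chain rule, we use four facts.
First,
\begin{align}\label{eq:monogamy}
    I(A:X)+I(A:Y)\leq2S(A),\qquad\text{with equality if $AXY$ is pure.}
\end{align}
Second, if $A^1,\dots,A^n$ are in a product state then
\begin{align}\label{eq:chain}
    I(A^1\cdots A^n:F)=\sum_jI(A^j:FA^{<j})\geq\sum_jI(A^j:F).
\end{align}
Third, if $\omega=\sum_iq_i\,\omega^i_{AF}\otimes\ketbra{i}{i}_Z$ and $\omega^i_A$ does not depend on $i$, then
\begin{align}\label{eq:flag}
    \sum_iq_iI(A:F)_{\omega^i}=I(A:FZ)_\omega.
\end{align}
Fourth, if $\omega_A=\omega'_A$ and $\frac12\|\omega_{AF}-\omega'_{AF}\|_1\leq\delta$, then \cite{winter}
\begin{align}\label{eq:continuity}
    |I(A:F)_\omega-I(A:F)_{\omega'}|\leq2\delta n_A+g(\delta),\qquad g(\delta)=(1+\delta)\,h\!\left(\tfrac{\delta}{1+\delta}\right).
\end{align}
The dimension of $F$ does not appear in \eqref{eq:continuity}.

\vspace{0.2cm}
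\noindent\textbf{Commuting algebras:}
Let $\cF_0,\cF_1$ be commuting unital $*$-algebras of operators on $\mathcal H$.
The structure theorem for matrix algebras gives
\begin{align}\label{eq:blocks}
    \mathcal H\simeq\bigoplus_{i,j}\mathbb C^{k_i}\otimes\mathbb C^{l_j}\otimes\mathbb C^{m_{ij}},\qquad m_{ij}\geq0,
\end{align}
where $\cF_0\simeq\bigoplus_iM_{k_i}$ acts on the first factors and $\cF_1\simeq\bigoplus_jM_{l_j}$ on the second.
The operators commuting with both algebras form a space of dimension $\sum_{ij}m_{ij}^2$.
With registers $F_0=\bigoplus_i\mathbb C^{k_i}$, $F_1=\bigoplus_j\mathbb C^{l_j}$ and $M=\bigoplus_{ij}\mathbb C^{m_{ij}}$, inclusion of the blocks defines an isometry
\begin{align}\label{eq:iota}
    \iota:\mathcal H\to F_0\otimes F_1\otimes M,\qquad \vartheta_s(x)\,\iota=\iota\,x\quad\text{for }x\in\cF_s,
\end{align}
where $\vartheta_s$ is the natural $*$-representation of $\cF_s$ on $F_s$.

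\vspace{0.2cm}
\noindent\textbf{Protocols and cost:}
A protocol consists of a resource state $\Psi_{LR}$, isometries $V_{A'L\to A_0A_1}$ and $W_{B'R\to B_0B_1}$, and decoding channels $A_0B_0\to C$ and $A_1B_1\to D$.
Taking $V$ and $W$ isometric loses nothing, since the decoders can discard environments.

\begin{definition}
Let $E_\epsilon(\cN)$ be the infimum of the entanglement of formation $E_f(L:R)_\Psi$ over protocols whose channel $\cN'$ has $\|\cN'-\cN\|_\diamond\leq\epsilon$.
The \textbf{exact cost}, \textbf{vanishing error cost} and \textbf{cost per copy} are
\begin{align}
    E(\cN)=E_0(\cN),\qquad \Elim(\cN)=\lim_{\epsilon\downarrow0}E_\epsilon(\cN),\qquad E^\infty(\cN)=\lim_{\epsilon\downarrow0}\,\inf_{n}\frac{E_\epsilon(\cN^{\otimes n})}{n}.
\end{align}
\end{definition}
The exact cost is the one studied in \cite{HM}, and $E^\infty\leq\Elim\leq E$.

\vspace{0.2cm}
\noindent\textbf{The earlier bounds:}
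In the Choi state of $\cN$, the quantity of \cite{HM} is
\begin{align}
    J(\cN)=I(A:BC)+I(A:BD)-2n_A.
\end{align}
For a unitary, purity gives the equivalent forms
\begin{align}\label{eq:Jforms}
    J(U)&=2n_A-I(A:C)-I(A:D)\nonumber\\
    &=2n_B-I(B:C)-I(B:D)\nonumber\\
    &=2n_C-I(A:C)-I(B:C),
\end{align}
and $J(U)=0$ if and only if $U$ is a subsystem SWAP \cite{DHW}.
The controllable correlation $\CC(U)$ is the maximum of $I(A:C)_{\phi^1}-I(A:C)_{\phi^2}$ over a possibly mixed state $P_{AA'}$ and two inputs $\phi^1,\phi^2$ for Bob.

\section{A lower bound from masking}\label{sec:bound}

\subsection{Leaks and the masking bound}

We first describe what could travel from one input to one side without spoiling the output on the other side.

\begin{definition}\label{def:leak}
Fix $\cN_{A'B'\to CD}$.
A channel $\cE_{A'\to F}$ is a \textbf{$C$-side leak} of Alice's input if there is a channel $\cG_{A'B'\to FD}$ with
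\begin{align}
    \tr_F\circ\,\cG=\tr_C\circ\,\cN,\qquad \tr_D\circ\,\cG=\cE\otimes\tr_{B'}.
\end{align}
For a state $\rho_{A'}$, let $\lambda_{AC}(\rho)$ be the supremum of $I(A:F)_{\cE(\varphi^\rho)}$ over all such leaks.
Exchanging $C$ with $D$, or Alice with Bob, defines $\lambda_{AD}$, $\lambda_{BC}$ and $\lambda_{BD}$.
\end{definition}

\begin{definition}\label{def:K}
Let $K_A(\rho)=2S(\rho)-\lambda_{AC}(\rho)-\lambda_{AD}(\rho)$.
The \textbf{masking value} of $\cN$ is
\begin{align}\label{eq:K}
    K(\cN)=\sup_{\rho_{A'},\,\sigma_{B'},\,\tau_{B'}}\Big\{K_A(\rho)+\big[I(B:C)_{\rho,\sigma}-\lambda_{BC}(\sigma)\big]+\big[I(B:D)_{\rho,\tau}-\lambda_{BD}(\tau)\big]\Big\},
\end{align}
where a subscript $\rho,\sigma$ refers to the state $\cN(\varphi^\rho_{AA'}\otimes\varphi^\sigma_{BB'})$.
\end{definition}

The first term accounts for Alice's mask.
The two brackets account for the keys that Alice must deliver to each side so that Bob's mask can be removed there.
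She does not know Bob's input, so she has to provide for $\sigma$ and $\tau$ at once.
Exchanging the parties gives a second bound of the same kind.

\begin{theorem}\label{thm:main}
Every channel $\cN$ satisfies
\begin{align}
    2E(\cN)\geq K(\cN)\geq\sup_\rho K_A(\rho)\geq J(\cN).
\end{align}
\end{theorem}

\begin{proof}
Suppose first that the resource is pure.
Give Alice the input $\varphi^\rho$ and apply $V$, producing a pure state on $AA_0A_1R$.
By \eqref{eq:monogamy} and the chain rule,
\begin{align}\label{eq:split}
    2S(R)=I(AA_0:R)+I(A_1:R)=I(A:R|A_0)+I(A_0:R)+I(A_1:R).
\end{align}
Using \eqref{eq:monogamy} again, the first term is
\begin{align}\label{eq:term1}
    I(A:R|A_0)=I(A:A_0R)-I(A:A_0)=2S(\rho)-I(A:A_1)-I(A:A_0).
\end{align}
Preparing $\varphi^\sigma$ and applying $W$ is an isometry from $R$ to $BB_0B_1$.
Since $C$ is decoded from $A_0B_0$,
\begin{align}\label{eq:term2}
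    I(A_0:R)=I(A_0:BB_0B_1)_{\rho,\sigma}\geq I(A_0:B|B_0)_{\rho,\sigma}\geq I(B:C)_{\rho,\sigma}-I(B:B_0)_\sigma.
\end{align}
No term of \eqref{eq:split} depends on Bob's input, so we may use a different input $\tau$ for the last one:
\begin{align}\label{eq:term3}
    I(A_1:R)\geq I(B:D)_{\rho,\tau}-I(B:B_1)_\tau.
\end{align}

Now take any protocol for $\cN$, and a pure state decomposition $\Psi=\sum_iq_i\Psi^i$ that attains $E_f$.
Record $i$ in a classical register $Z$.
Apply \eqref{eq:split}--\eqref{eq:term3} to each $\Psi^i$ and average using \eqref{eq:flag}.
After discarding $Z$ from the two positive terms, we get
\begin{align}\label{eq:averaged}
    2E_f(L:R)\geq{}&2S(\rho)-I(A:A_0Z)-I(A:A_1Z)\nonumber\\
    &+I(B:C)_{\rho,\sigma}-I(B:B_0Z)_\sigma+I(B:D)_{\rho,\tau}-I(B:B_1Z)_\tau.
\end{align}
The channel $A'\to A_0Z$ is a $C$-side leak.
To obtain $\cG$, run the protocol, omit the decoder for $C$, and discard $B_0$.
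Hence $I(A:A_0Z)\leq\lambda_{AC}(\rho)$.
The other three negative terms are bounded in the same way, so $2E\geq K$.

Choosing $\sigma$ and $\tau$ pure makes both brackets in \eqref{eq:K} vanish, so $K\geq K_A(\rho)$.
Finally, apply any $\cG$ from definition \ref{def:leak} to two maximally entangled inputs.
Its marginal on $ABD$ is that of the Choi state of $\cN$, so \eqref{eq:monogamy} gives $\lambda_{AC}(\pi)\leq2n_A-I(A:BD)$.
Likewise $\lambda_{AD}(\pi)\leq2n_A-I(A:BC)$.
Together these give $K_A(\pi)\geq J(\cN)$.
\end{proof}

\subsection{Unitaries, error and parallel repetition}

For a unitary the leaks can be found exactly.
Let
\begin{align}
    \cA_C=\{a_{A'}:\ U(a\otimes\one_{B'})U^\dagger\text{ acts only on }C\},
\end{align}
and define $\cA_D$, $\cB_C$ and $\cB_D$ in the same way.
These are unital $*$-algebras, and $\cA_C$ commutes with $\cA_D$.
Let $\Pi_{AC}$ be the Hilbert--Schmidt orthogonal projection onto $\cA_C$, which is a self-adjoint channel on $A'$.
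We state the next results for $\cA_C$; they hold for the other three algebras by symmetry.

For a unitary $v$ on $D$, put $\hat v=U^\dagger(\one\otimes v)U$.
Call a channel $\cE_{A'\to F}$ \textbf{$\delta$-invariant} if
\begin{align}\label{eq:invariant}
    \tfrac12\big\|(\cE\otimes\tr_{B'})(\hat v\,\omega\,\hat v^\dagger-\omega)\big\|_1\leq\delta
\end{align}
for all such $v$ and all states $\omega$ on $A'B'$ and a reference.

\begin{lemma}\label{lem:rigid}
If $\|\cN-\cU\|_\diamond\leq\epsilon$, every $C$-side leak of Alice's input for $\cN$ is $\sqrt{2\epsilon}$-invariant.
\end{lemma}

\begin{proof}
Let $T$ be a Stinespring isometry for $\cG$.
The $D$ marginals of $\cG$ and $\cN$ agree, so $T^\dagger vT=\cN^*(\one\otimes v)$ and $\|T^\dagger vT-\hat v\|\leq\epsilon$.
Therefore
\begin{align}
    \|vT-T\hat v\|^2=\|2\cdot\one-\hat v^\dagger T^\dagger vT-T^\dagger v^\dagger T\hat v\|\leq2\epsilon.
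\end{align}
The outputs of $T\hat v$ and $vT$ are thus within trace distance $\sqrt{2\epsilon}$ on every input.
Keeping only $F$ and the reference removes $v$ and gives \eqref{eq:invariant}.
\end{proof}

\begin{lemma}\label{lem:project}
There is a constant $c_U$, depending only on $U$, such that every $\delta$-invariant channel satisfies $\|\cE-\cE\circ\Pi_{AC}\|_\diamond\leq2c_U\delta$.
\end{lemma}

\begin{proof}
Take $A\simeq A'$.
On operators $x_{AA'}$ define the seminorm
\begin{align}
    N(x)=\max_v\|\hat v^\dagger(x\otimes\one_{B'})\hat v-x\otimes\one_{B'}\|.
\end{align}
An operator on $CD$ commutes with every $v$ exactly when it acts only on $C$.
So $N(x)=0$ exactly when $x=\Pi_{AC}(x)$.
Two seminorms on a finite dimensional space with the same kernel are equivalent, which gives $\|x-\Pi_{AC}(x)\|\leq c_UN(x)$.

For a Hermitian $O_{AF}$ with $\|O\|\leq1$, put $x=\cE^*(O)$.
Then \eqref{eq:invariant} says that $N(x)\leq2\delta$.
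Hence $\|(\cE-\cE\circ\Pi_{AC})^*(O)\|\leq2c_U\delta$, which is the claim.
\end{proof}

\begin{theorem}\label{thm:robust}
For a unitary $U$,
\begin{align}\label{eq:lambda}
    \lambda_{AC}(\rho)=I(A:A')_{\Pi_{AC}(\varphi^\rho)},
\end{align}
and similarly for the other three leaks.
Moreover, for all $n$,
\begin{align}\label{eq:robust}
    E_\epsilon(U^{\otimes n})\geq n\left(\tfrac12K(U)-f_U(\epsilon)\right),
\end{align}
where $f_U(\epsilon)=O(\sqrt\epsilon\log\frac1\epsilon)$ as $\epsilon\to0$ and $f_U$ does not depend on $n$.
In particular $E^\infty(U)\geq K(U)/2$.
\end{theorem}

\begin{proof}
With $\epsilon=0$ the two lemmas show that every leak factors through $\Pi_{AC}$.
Data processing then gives ``$\leq$'' in \eqref{eq:lambda}.
Conversely, define a channel $\cR_{C\to A'}$ by $\cR^*(a)\otimes\one_D=U(\Pi_{AC}(a)\otimes\one)U^\dagger$.
Then
\begin{align}\label{eq:R}
    \cR\circ\tr_D\circ\,\cU=\Pi_{AC}\otimes\tr_{B'},
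\end{align}
so $\Pi_{AC}$ is itself a leak, with $\cG=\cR\circ\cU$.

For \eqref{eq:robust}, suppose $\|\cN-\cU^{\otimes n}\|_\diamond\leq\epsilon$.
We bound $K(\cN)$ using the inputs $\rho^{\otimes n},\sigma^{\otimes n},\tau^{\otimes n}$.
Let $\cE$ be a $C$-side leak of Alice's input for $\cN$.
Let $\cE_j$ be the channel that takes her $j$th input, prepares $\varphi^\rho$ on each other copy, applies $\cE$, and outputs $FA^{<j}$.
Apply lemma \ref{lem:rigid} to $U^{\otimes n}$ with $v$ acting on the $j$th copy of $D$.
It shows that $\cE_j$ is $\sqrt{2\epsilon}$-invariant for the \emph{single} unitary $U$.
With $\delta=c_U\sqrt{2\epsilon}$, lemma \ref{lem:project} and equations \eqref{eq:chain} and \eqref{eq:continuity} give
\begin{align}
    I(A^1\cdots A^n:F)=\sum_jI(A^j:FA^{<j})\leq n\big(\lambda_{AC}(\rho)+2\delta n_A+g(\delta)\big),
\end{align}
where $\lambda_{AC}$ refers to $U$.
The other leaks are treated in the same way.

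For the positive terms, \eqref{eq:chain} gives $I(B^1\cdots B^n:C^1\cdots C^n)\geq\sum_jI(B^j:C^j)$.
Each summand is within $\epsilon n_B+g(\epsilon/2)$ of its value for $U$, and likewise for $D$.
Thus $K(\cN)\geq n(K(U)-2f_U(\epsilon))$, and theorem \ref{thm:main} completes the proof.
\end{proof}

The function $f_U$ has to depend on $U$, because $E_\epsilon(U)=0$ once $U$ is within $\epsilon$ of a subsystem SWAP.

\subsection{Comparison with scrambling and controllable correlation}

The first term of $K$ has a closed form, and it already dominates both earlier bounds.

\begin{definition}
The \textbf{masked dimension} $\mu(U)$ is the dimension of the space of operators on $A'$ that commute with both $\cA_C$ and $\cA_D$.
\end{definition}

\begin{theorem}\label{thm:mu}
For every unitary,
\begin{align}
    K(U)\geq\max_\rho K_A(\rho)=\log\mu(U)\geq\max\{J(U),\CC(U)\}.
\end{align}
\end{theorem}

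\begin{proof}
Apply \eqref{eq:blocks} with $\cF_0=\cA_C$ and $\cF_1=\cA_D$, so that $\mu=\sum_{ij}m_{ij}^2$.
Let $z_i\in\cA_C$ and $z'_j\in\cA_D$ be the minimal central projections.
The unitary $U$ maps them to operators on different tensor factors, so their normalized traces multiply:
\begin{align}\label{eq:product}
    k_il_jm_{ij}=\tr(z_iz'_j)=\tr(z_i)\tr(z'_j)/d_A.
\end{align}
Hence every $m_{ij}$ is positive, and $m_{ij}$ is a function of $i$ times a function of $j$.

Apply $\iota$ to $\varphi^\rho$ to get a pure state on $AF_0F_1M$.
The channel $A'\to F_0$ and the channel $\Pi_{AC}$ are post-processings of each other.
So $\lambda_{AC}(\rho)=I(A:F_0)$, and likewise $\lambda_{AD}(\rho)=I(A:F_1)$.
By purity,
\begin{align}
    K_A(\rho)=S(A|F_0)+S(A|F_1)=S(M|F_0)+S(M|F_1).
\end{align}
The state of $M$ is block diagonal, with some weights $q_{ij}$.
Measuring $i$ on $F_0$ and $j$ on $F_1$ gives
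\begin{align}
    K_A(\rho)\leq2S(M)-H(i)-H(j)\leq H(i,j)+\sum_{ij}q_{ij}\log m_{ij}^2\leq\log\mu,
\end{align}
where $H$ is the Shannon entropy under $q$.
Now choose $\rho=\bigoplus_{ij}q_{ij}\ketbra{0}{0}\otimes\ketbra{0}{0}\otimes\pi$ with $q_{ij}=m_{ij}^2/\mu$.
By \eqref{eq:product} the labels $i$ and $j$ are independent, and all three inequalities are equalities.
This proves $\max_\rho K_A(\rho)=\log\mu$.
The comparisons with $K$ and $J$ are part of theorem \ref{thm:main}.

For the controllable correlation, purify $P_{AA'}$ by $\tilde A$ and put $\rho=P_{A'}$.
Write $I_\Pi$ for mutual information after $\Pi_{AC}$ acts on $A'$.
By \eqref{eq:R}, that state can be obtained by processing $C$, whatever Bob's input.
Hence $I(A:C)_{\phi^2}\geq I_\Pi(A:A')$ and $I(\tilde A:C|A)_{\phi^1}\geq I_\Pi(\tilde A:A'|A)$.
In the same way $I(A\tilde A:D)_{\phi^1}\geq\lambda_{AD}(\rho)$.
Therefore
\begin{align}
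    I(A:C)_{\phi^1}-I(A:C)_{\phi^2}&\leq I(A\tilde A:C)_{\phi^1}-I_\Pi(A\tilde A:A')\nonumber\\
    &\leq2S(\rho)-I(A\tilde A:D)_{\phi^1}-\lambda_{AC}(\rho)\leq K_A(\rho),
\end{align}
where the second step uses \eqref{eq:monogamy}.
\end{proof}

\section{Consequences for unitaries}\label{sec:consequences}

\subsection{A unitary that costs more than its input size}

Let $P_0=\one$, and let $P_1,\dots,P_{2n}$ be the single-qubit $X$ and $Z$ operators on $n$ qubits.
Alice holds $n$ data qubits and an index $k\in\{0,\dots,2n\}$.
Bob holds $n$ data qubits and a control qubit $c$.
The unitary $G_n$ applies $P_k$ to Bob's data and then performs a controlled SWAP:
\begin{align}
    G_n\ket{\psi,k}_{A'}\ket{\phi,c}_{B'}=
    \begin{cases}
        \ket{\psi,k}_C\ket{P_k\phi,0}_D& c=0,\\
        \ket{P_k\phi,k}_C\ket{\psi,1}_D& c=1.
    \end{cases}
\end{align}

\begin{theorem}\label{thm:3n}
Let $0\leq\epsilon\leq2$, $\delta=\sqrt{2\epsilon}$ and $\gamma=2\delta+g(\delta)$.
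For every $n$,
\begin{align}
    E_\epsilon(G_n)\geq3n(1-\gamma).
\end{align}
\end{theorem}

For example, error $10^{-4}$ requires more than $2.5n$ ebits, while the two inputs together have $2n+O(\log n)$ qubits.

\begin{proof}
We start with an observation.
Suppose $A$ consists of $n$ maximally mixed qubits, and conjugating $A$ by any $P_k$ moves the state $\omega_{AF}$ by at most $\delta$ in trace distance.
Averaging over the four Paulis on qubit $j$ decouples that qubit, and moves $\omega$ by at most $(0+\delta+\delta+2\delta)/4=\delta$.
So \eqref{eq:continuity} gives $I(A^j:FA^{<j})\leq\gamma$, and \eqref{eq:chain} gives $I(A:F)\leq n\gamma$.

Let $\|\cN-\cU\|_\diamond\leq\epsilon$ with $U=G_n$, and choose
\begin{align}
    \rho=\pi\otimes\ketbra{0}{0},\qquad\sigma=\pi\otimes\ketbra{1}{1},\qquad\tau=\pi\otimes\ketbra{0}{0}.
\end{align}
For these inputs, $P_k$ on the data has the same effect as $P_k$ on the reference.
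We bound each leak of $\cN$ by applying lemma \ref{lem:rigid} with a unitary $v$ on the opposite output.
\begin{itemize}
    \item $\lambda_{AD}(\rho)$: take $c=0$ and $v=P_k$ on the data in $C$. Then $\hat v$ applies $P_k$ to Alice's data.
    \item $\lambda_{AC}(\rho)$: take $c=1$ and $v=P_k$ on the data in $D$. Again $\hat v$ applies $P_k$ to Alice's data.
    \item $\lambda_{BD}(\tau)$: let $v$ exchange the index values $0$ and $k$ in $C$. Then $\hat v\ket{\psi,0}\ket{\phi,0}=\ket{\psi,k}\ket{P_k\phi,0}$.
    \item $\lambda_{BC}(\sigma)$: let $v$ flip the control qubit in $D$. Then $\hat v\ket{\psi,0}\ket{\phi,1}=\ket{\phi,0}\ket{\psi,0}$.
\end{itemize}
In the first three cases the observation bounds the leak by $n\gamma$.
In the fourth, fix $\psi$.
Then $\hat v$ replaces Bob's input by a fixed state, so the state of $BF$ is $\delta$-close to a product.
Equation \eqref{eq:continuity} bounds this leak by $2\delta n+g(\delta)\leq n\gamma$.

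For $G_n$ itself, $I(B:C)_{\rho,\sigma}=I(B:D)_{\rho,\tau}=2n$.
Since $\epsilon/2\leq\delta$, both are at least $2n-n\gamma$ for $\cN$.
Thus $K(\cN)\geq6n-6n\gamma$, and theorem \ref{thm:main} applies.
\end{proof}

\subsection{Generic unitaries}

\begin{corollary}\label{cor:generic}
Let $A',B',C,D$ all have dimension $d$.
If the four algebras $\cA_C,\cA_D,\cB_C,\cB_D$ contain only scalars, then
\begin{align}\label{eq:generic}
    E^\infty(U)\geq2\log d-\tfrac12J(U)\geq\log d.
\end{align}
This is the case for all $U$ outside a closed set of Haar measure zero.
\end{corollary}

\begin{proof}
All leaks vanish by \eqref{eq:lambda}.
With $\rho=\sigma=\tau=\pi$, equations \eqref{eq:K} and \eqref{eq:Jforms} give $K(U)\geq4\log d-J(U)$, and $J(U)\leq2\log d$.

Each algebra is the kernel of a linear map whose entries are polynomials in $U$ and $\bar U$.
The unitaries for which it is larger than the scalars therefore form a real algebraic subset of the unitary group.
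This subset is proper: $\cA_D$ and $\cB_C$ are trivial for the identity, while $\cA_C$ and $\cB_D$ are trivial for SWAP.
The group is a connected analytic manifold, so the subset is closed and has measure zero.
\end{proof}

Arbitrarily close to the identity, where \eqref{eq:HM} gives almost nothing, generic unitaries therefore cost at least $2\log d-o(1)$.
We give two explicit examples.

For $\sqrt\SWAP=(\one+i\,\SWAP)/\sqrt2$ on two qubits and traceless $a$, both partial traces of $U(a\otimes\one)U^\dagger$ equal $a$.
By symmetry between the parties, all four algebras are trivial.
Each input-output marginal of the Choi state has spectrum $(\frac58,\frac18,\frac18,\frac18)$.
So $J/2=2-\frac58\log5$, and \eqref{eq:generic} gives $E^\infty\geq\frac58\log5$.

For the controlled phase $\mathrm{diag}(1,1,1,e^{i\theta})$ with $e^{i\theta}\neq1$, the algebras $\cA_C$ and $\cB_D$ are the diagonal matrices and the other two are trivial.
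Maximally mixed inputs give $E^\infty\geq1-J/2$, where $J=h(\sin^2(\theta/4))$.

\subsection{A gap in the entanglement cost}

Faithfulness says that a unitary which scrambles has positive cost.
In fact its cost is bounded away from zero by a universal constant.

\begin{theorem}\label{thm:gap}
If $U$ is not a subsystem SWAP, then
\begin{align}
    E^\infty(U)\geq\tfrac12,\qquad \Elim(U)\geq h(2-\sqrt2)>0.978.
\end{align}
\end{theorem}

\begin{proof}
We have $J(U)>0$, so the integer $\mu(U)$ is at least $2$ by theorem \ref{thm:mu}.
Theorem \ref{thm:robust} gives the first claim.

For the second, we find unit vectors $u_0,u_1$ in $A'$ with
\begin{align}\label{eq:pair}
    \Pi_{AC}(\ketbra{u_0}{u_1})=0,\qquad\Pi_{AD}(\ketbra{u_0}{u_0}-\ketbra{u_1}{u_1})=0.
\end{align}
Recall that all $m_{ij}\geq1$.
If some $m_{ij}\geq2$, take $u_x=\ket{0,0,x}$ in that block.
If there are two labels $i\neq i'$, take $\ket{0,0,0}$ in blocks $(i,j)$ and $(i',j)$.
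Otherwise there are two labels $j$, and we exchange the roles of $C$ and $D$.

Take a protocol with error $\epsilon$ and an optimal decomposition $\Psi=\sum_sq_s\Psi^s$.
Let $\cE_0^s$ and $\cE_1^s$ be the channels $A'\to A_0$ and $A'\to A_1$ for the resource $\Psi^s$, and put
\begin{align}
    e_s=\|\cE_0^s(\ketbra{u_0}{u_1})\|_1+\tfrac12\|\cE_1^s(\ketbra{u_0}{u_0}-\ketbra{u_1}{u_1})\|_1.
\end{align}
As in theorem \ref{thm:main}, the channels to $A_0Z$ and $A_1Z$ are leaks.
Lemmas \ref{lem:rigid} and \ref{lem:project} with \eqref{eq:pair} give $\bar e=\sum_sq_se_s=O(\sqrt\epsilon)$, uniformly over protocols.

Fix $s$.
Let $p$ be the largest eigenvalue of $\Psi^s_R$, with eigenvector $\ket0_R$.
Then
\begin{align}
    V\ket{u_x}\ket{\Psi^s}=\sqrt p\,\ket{\alpha^x}_{A_0A_1}\ket0_R+\sqrt{1-p}\,\ket{\beta^x}_{A_0A_1R},
\end{align}
where $\alpha^x,\beta^x$ are unit vectors and $\beta^x$ is orthogonal to $\ket0$ on $R$.
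Cross terms between the two summands vanish when $R$ is traced out.
Let $F_\alpha$ and $T_\alpha$ be the root fidelity and trace distance of $\alpha^0_{A_1}$ and $\alpha^1_{A_1}$, and define $F_\beta,T_\beta$ likewise.
Uhlmann's theorem and monotonicity of fidelity give
\begin{align}
    \big\|\tr_{A_1}\ketbra{\alpha^0}{\alpha^1}\big\|_1=F_\alpha,\qquad\big\|\tr_{A_1R}\ketbra{\beta^0}{\beta^1}\big\|_1\leq F_\beta.
\end{align}
The triangle inequality in each term of $e_s$ now yields
\begin{align}
    p\,(F_\alpha+T_\alpha)\leq(1-p)(F_\beta+T_\beta)+e_s.
\end{align}
The Fuchs--van de Graaf inequalities imply $1\leq F+T\leq\sqrt2$ for any pair of states.
Hence $p\leq\sqrt2(1-p)+e_s$, and so $p\leq2-\sqrt2+e_s$.

By Markov's inequality, $e_s\leq\sqrt{\bar e}$ with probability at least $1-\sqrt{\bar e}$.
A distribution whose largest entry is at most $p^*\in[\frac12,1]$ has entropy at least $h(p^*)$.
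For small $\epsilon$ we conclude that $E_f\geq(1-\sqrt{\bar e})\,h(2-\sqrt2+\sqrt{\bar e})$.
Now let $\epsilon\to0$.
\end{proof}

By the next theorem, CNOT has $E^\infty=1/2$ and $E\leq1$.
The first constant is therefore optimal, and the second is within $0.022$ of optimal.

\subsection{Cases where the bound is tight}

The usual protocol for a Clifford unitary teleports one input to the other party \cite{CL,may2022}.
We can do better by using the resource only to cancel commutators.
The saving of a factor of two for CNOT is of the same nature as in Harrow's equivalence between two CNOT gates and one SWAP \cite{harrow}.

\begin{theorem}\label{thm:clifford}
For every Clifford unitary $U$ on qubits, $J(U)$ is an integer and
\begin{align}
    \tfrac12J(U)=\tfrac12K(U)=E^\infty(U)\leq E(U)\leq\big\lceil\tfrac12J(U)\big\rceil.
\end{align}
\end{theorem}

\begin{proof}
It suffices to prove integrality and the last inequality.
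Applied to $U\otimes U$ they give $E^\infty(U)\leq J(U)/2$, and theorems \ref{thm:main} and \ref{thm:robust} give the rest.

Let $c_k$ and $d_l$ run over the single-qubit $X$ and $Z$ operators of $C$ and $D$.
Write
\begin{align}
    U^\dagger c_kU=a_k\otimes b_k,\qquad U^\dagger d_lU=a'_l\otimes b'_l,
\end{align}
with Hermitian Pauli operators on $A'$ and $B'$.
Let $\Gamma$ be the matrix over $\mathbb F_2$ with $\Gamma_{kl}=1$ when $a_k$ and $a'_l$ anticommute.
Since $c_k$ commutes with $d_l$, the same matrix describes $b_k$ and $b'_l$.

We claim that $\Gamma$ has rank $J(U)$.
In the $\mathbb F_2$ vector space of input Paulis modulo phases, let $\mathsf A,\mathsf B$ be the Paulis supported on $A',B'$.
Let $\mathsf C,\mathsf D$ be those that $U$ maps into $C,D$.
The stabilizers of the Choi state supported on $AC$ correspond to $\mathsf A\cap\mathsf C$.
So $I(A:C)=\dim(\mathsf A\cap\mathsf C)$, and likewise $I(B:C)=\dim(\mathsf B\cap\mathsf C)$.
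An element of $\mathsf C$ is in the left kernel of $\Gamma$ exactly when its factor on $A'$ commutes with all of $\mathsf D$, which means that this factor lies in $\mathsf C$.
The kernel is therefore $(\mathsf A\cap\mathsf C)\oplus(\mathsf B\cap\mathsf C)$, and \eqref{eq:Jforms} proves the claim.

Let $r=\lceil J(U)/2\rceil$.
The matrix $\Gamma$ factors through $\mathbb F_2^{2r}$, and the commutation form on $r$ qubits is non-degenerate.
So there are Hermitian Paulis $e_k,e'_l$ on $r$ qubits such that $e_k$ and $e'_l$ anticommute exactly when $\Gamma_{kl}=1$.
Take $r$ EPR pairs $\Phi_{LR}$ as the resource.

On $A'L$, every $a_k\otimes e_k$ commutes with every $a'_l\otimes e'_l$.
Alice applies the isometry \eqref{eq:iota} for the two algebras that these families generate, with $A_0=F_0M$ and $A_1=F_1$.
Bob does the same with $b_k\otimes\bar e_k$ and $b'_l\otimes\bar e'_l$, where the bar is complex conjugation.
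On $A_0B_0$ define
\begin{align}
    \tilde c_k=\vartheta_0^{\rm Alice}(a_k\otimes e_k)\otimes\vartheta_0^{\rm Bob}(b_k\otimes\bar e_k).
\end{align}
These are Hermitian unitaries with the same commutation relations as the $c_k$, because the signs from $e_k$ and $\bar e_k$ cancel.
They therefore identify a tensor factor $C$ of $A_0B_0$ on which $\tilde c_k=c_k$, and the decoder outputs this factor.
The output $D$ is extracted from $A_1B_1$ in the same way.

Let $T$ be the isometry from $A'B'$ to $A_0B_0A_1B_1$ performed by the first round.
Since $(e_k\otimes\bar e_k)\ket\Phi=\ket\Phi$, equation \eqref{eq:iota} gives $\tilde c_kT=T\,U^\dagger c_kU$, and likewise for the $d_l$.
Hence $T^\dagger OT=U^\dagger OU$ for every operator $O$ on $CD$, so the protocol implements $U$.
\end{proof}

For example $J(\mathrm{CNOT})=1$, so two CNOT gates cost exactly one ebit.

Outside the Clifford group our bound can remain exact while the earlier ones are far from it.
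With $P_k$ as before, give Alice $n$ qubits and Bob the index, and set $Q_n=\sum_{k=0}^{2n}P_k\otimes\ketbra{k}{k}$.
The qubits are output in $C$ and the index in $D$.

\begin{theorem}\label{thm:Qn}
We have $E^\infty(Q_n)=E(Q_n)=n$, whereas $J(Q_n)$ and $\CC(Q_n)$ are at most $\log(2n+1)$.
\end{theorem}

\begin{proof}
The image of $a\otimes\one$ is $\sum_kP_kaP_k\otimes\ketbra{k}{k}$.
This acts on a single output only when $a$ is a scalar.
So $\mu=4^n$ and $E^\infty\geq n$.

For the upper bound, Alice teleports her qubits to Bob using $n$ EPR pairs, and sends the Pauli correction $P$ to both sides.
Bob applies $Q_n$ to the uncorrected qubits and forwards them to the $C$ side, where $P$ is undone.
What remains is the sign from commuting $P_k$ with $P$, which the $D$ side removes by a diagonal unitary on the index.

Finally, for any input of Bob the channel $A'\to C$ is a mixture of $2n+1$ unitaries.
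Hence $I(A:A')-\log(2n+1)\leq I(A:C)\leq I(A:A')$.
This bounds $\CC$, and by \eqref{eq:Jforms} it also bounds $J$.
\end{proof}

\section{No computable bound is faithful for channels}\label{sec:channels}

The cost $E$ is trivially a faithful bound on itself, so the question in \cite{HM} concerns bounds that can be evaluated.
We rule these out by using masking to embed a non-local game in the second round of a protocol.

\subsection{From correlations to channels}

Let $p(a,b|x,y)$ be a conditional distribution with $x,y\in\{0,1\}^r$, and put $m=2^r$.
Let $\cQ$ be the convex set of such distributions that arise from local measurements on finite dimensional bipartite states.
Write $\|p-q\|$ for the total variation distance averaged over uniform $x,y$, and $\Delta(p)=\inf_{q\in\cQ}\|p-q\|$.

In the channel $\cN_p$, each party inputs $r$ qubits and one basis bit.
The channel first measures both basis bits.
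It then measures Alice's qubits in the computational or Hadamard basis, according to \emph{Bob's} bit, obtaining $x$.
It measures Bob's qubits according to \emph{Alice's} bit, obtaining $y$.
Finally it samples $(a,b)$ from $p(\cdot|x,y)$ and outputs $C=(x,a)$ and $D=(y,b)$.
If $p$ is rational, so is the Choi matrix of $\cN_p$.

The use of conjugate bases comes from BB84 position verification \cite{kent,buhrman}.
The Uhlmann argument in the next proof is standard in parallel repetition; see \cite{JPY}.

\begin{lemma}\label{lem:embed}
If $p\in\cQ$ then $E(\cN_p^{\otimes n})=0$.
For every $p$,
\begin{align}
    E(\cN_p^{\otimes n})\geq\frac n8\,\Delta(p)^2.
\end{align}
\end{lemma}

\begin{proof}
If $p\in\cQ$, the parties keep their qubits and exchange basis bits.
Alice also prepares a state realizing $p$ and sends Bob his half.
Each party then learns their own question and measures accordingly.
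No resource state is used.

For the lower bound, take an exact protocol for $\cN_p^{\otimes n}$ and an optimal decomposition of its resource.
Fix one pure component.
The outputs $x$ and $y$ are correct with certainty for the mixture, and hence also for this component.

Set Alice's basis bits to ``computational'' and maximally entangle her qubits with $A$.
Let $X=X^1\cdots X^n$ and $\tilde X$ be the outcomes of measuring $A$ in the computational and Hadamard bases.
If Bob's bits all read ``Hadamard'', then $\tilde X$ appears in $C$.
So $\tilde X$ can be predicted with certainty from $A_0R$.
The uncertainty relation $S(X|A_1)+S(\tilde X|A_0R)\geq nr$ of \cite{berta} then gives $I(X:A_1)=0$.
Therefore $I(X:A_1R)=I(X:R|A_1)\leq2S(R)$.

Now set Bob's bits to ``computational'' as well, and maximally entangle his qubits with $B$.
Let $Y$ be the computational basis value of $B$.
After the first round the state $\chi$ is pure on a left system $AA_0B_0$ and a right system $BA_1B_1$.
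Put $\alpha_j=I(X^j:BA_1B_1)$ and $\beta_j=I(Y^j:AA_0B_0)$.
By the previous paragraph, its mirror image and \eqref{eq:chain},
\begin{align}\label{eq:budget}
    \sum_j\alpha_j\leq2S(R),\qquad\sum_j\beta_j\leq2S(R).
\end{align}

Fix $j$.
Let $\Lambda_x$ and $\Lambda'_y$ be $\sqrt m$ times the projections onto $X^j=x$ and $Y^j=y$.
The vectors $\Lambda_x\chi$, $\Lambda'_y\chi$ and $\Lambda_x\Lambda'_y\chi$ have norm one.
The number $\alpha_j$ is the average over $x$ of the relative entropy between the right marginals of $\Lambda_x\chi$ and $\chi$.
Relative entropy is at least $2(1-F)$, where $F$ is the root fidelity.
Uhlmann's theorem therefore gives unitaries $u_x$ on the left, and likewise $w_y$ on the right, with
\begin{align}
    \mathbb E_x\|(u_x-\Lambda_x)\chi\|^2\leq\alpha_j,\qquad\mathbb E_y\|(w_y-\Lambda'_y)\chi\|^2\leq\beta_j.
\end{align}
We have $u_xw_y-\Lambda_x\Lambda'_y=u_x(w_y-\Lambda'_y)+\Lambda'_y(u_x-\Lambda_x)$ and $\mathbb E_y(\Lambda'_y)^2=\one$.
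So
\begin{align}\label{eq:close}
    \mathbb E_{x,y}\|u_xw_y\chi-\Lambda_x\Lambda'_y\chi\|\leq\sqrt{\alpha_j}+\sqrt{\beta_j}.
\end{align}

Two players who share $\chi$ can apply $u_x$ and $w_y$, run the decoders, and announce the $j$th answers.
This defines a correlation in $\cQ$.
Running the decoders on $\Lambda_x\Lambda'_y\chi$ instead, and averaging over the pure components, gives exactly $p(\cdot|x,y)$.
Average \eqref{eq:close} over $j$ and the components.
Convexity of $\cQ$, concavity of the square root and \eqref{eq:budget} give $\Delta(p)\leq2\sqrt{2E_f/n}$.
\end{proof}

\subsection{Failure of computable bounds}

We use $\mathrm{MIP}^*=\mathrm{RE}$ in the following form.

\begin{theorem}[\cite{mipre}]\label{thm:mipre}
From a Turing machine one can compute a two-player game whose winning probability $\mathrm{val}$ satisfies $\sup_{q\in\cQ}\mathrm{val}(q)=1$ if the machine halts, and $\sup_{q\in\cQ}\mathrm{val}(q)\leq1/2$ if it does not.
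\end{theorem}

\begin{theorem}\label{thm:uncomputable}
Let $\ell$ be a real function on channels with rational Choi matrices, with $\ell(\cN)\leq E(\cN)$ for all of them.
Suppose that some algorithm computes $\ell$ to any requested precision.
Then for every integer $k\geq1$ there is such a channel with
\begin{align}
    E(\cN)\geq k\qquad\text{and}\qquad\ell(\cN)\leq0.
\end{align}
\end{theorem}

\begin{proof}
Suppose instead that, for some $k$, $E(\cN)\geq k$ always implies $\ell(\cN)>0$.
Given a Turing machine, compute its game and pad both question sets to $\{0,1\}^r$.
Note that $|\mathrm{val}(p)-\mathrm{val}(q)|\leq m^2\|p-q\|$.

The local and non-signalling correlations form rational polytopes with the same affine hull \cite{pironio}.
The uniform correlation $u$ is the average of all deterministic local ones, so it lies in the relative interior of the local polytope.
We can therefore compute a rational $0<\eta\leq1/(2m^2)$ such that every point of the affine hull within distance $\eta$ of $u$ is local, and hence in $\cQ$.
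We can also compute a finite $\eta/8$-net of the non-signalling polytope consisting of rational points of that polytope.
Let $\mathcal P$ be the set of net points with $\mathrm{val}(p)\geq3/4$, and put $n=128m^4k$.

If the machine does not halt, every $p\in\mathcal P$ has $\Delta(p)\geq1/(4m^2)$.
By lemma \ref{lem:embed}, $E(\cN_p^{\otimes n})\geq k$, so $\ell(\cN_p^{\otimes n})>0$.

If the machine halts, choose $q\in\cQ$ with $\mathrm{val}(q)\geq0.99$.
Put $q'=\frac78q+\frac18u$, and let $p$ be a net point within $\eta/8$ of $q'$.
Then $\mathrm{val}(p)\geq\frac78(0.99)-\frac1{16}>\frac34$, so $p\in\mathcal P$.
Also
\begin{align}
    p=\tfrac78\,q+\tfrac18\big(u+8(p-q')\big)\in\cQ.
\end{align}
By lemma \ref{lem:embed}, $\ell(\cN_p^{\otimes n})\leq0$.

So the machine runs forever if and only if $\ell(\cN_p^{\otimes n})>0$ for every $p$ in the finite list $\mathcal P$.
When this holds, it can be confirmed in finite time by computing $\ell$ to increasing precision.
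The non-halting machines would then be recursively enumerable, which is false.
\end{proof}

The proof only uses that $\ell>0$ can be confirmed in finite time.
It therefore also excludes a faithful bound given as the supremum of a computable hierarchy, such as a sequence of semidefinite programs.

\section{Discussion}\label{sec:discussion}

Scrambling decides whether a unitary needs entanglement, and for Clifford unitaries it also gives the cost per copy.
In general the cost reflects how much information has to be masked, and this can be far more than the amount that is scrambled.
An arbitrarily weak interaction can force both parties to mask their entire inputs.
For channels, by contrast, no computable lower bound even detects every case of positive cost.

Three questions remain open.
First, we do not know whether the larger of $K(U)/2$ and its mirror image equals $E^\infty(U)$ beyond the cases treated here.
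The controlled phase gates are the simplest test.
Second, the optimal one-copy constant in theorem \ref{thm:gap} lies between $0.978$ and $1$.
We have not determined it, nor the exact cost of a single CNOT.
Third, our bound is still linear in the input size, since $K/2\leq n_A+2n_B$.
The unitaries $G_n$ reach this ceiling to leading order, so a superlinear lower bound will need a further idea.

\end{document}
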